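# Smaller thresholds for tight Turán and Zarankiewicz bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=s_1\cdots s_{r-1}$. The Turán number of the complete $r$-partite $r$-graph $K_{s_1,\dots,s_{r-1},t}$ has order $t^{1/S}n^{r-1/S}$ once $t$ is large enough. The best known threshold for the exponent $r-1/S$ is $t>9^{S+o(S)}$. We lower it to $2^{9S/4+o(S)}$ in every uniformity. In particular, $\mathrm{ex}(n,K_{s,t})=\Theta(t^{1/s}n^{2-1/s})$ for large $s$ and all $t\ge 4.76^s$. For $K_{2,\dots,2,t}$ we obtain a threshold that is subexponential in $S$. For the Zarankiewicz problem we lower the threshold from $3^{S+o(S)}$ to $2^{S+o(S)}$, and to $2^{o(S)}$ whenever $s_1+\dots+s_{r-1}=o(S)$.

## 1. Introduction

Throughout, $r\ge2$ and $H$ is an $(r-1)$-partite $(r-1)$-graph with $S\ge2$ edges and $v$ vertices, none of them isolated. Let $m$ be the largest size of a class in any $(r-1)$-partition of $H$. Then $2\le m\le S$ and $v\le (r-1)m$.

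The $r$-graph $H(t)$ has $t$ new *apex* vertices. Its edges are the sets $e\cup\{x\}$, where $e\in E(H)$ and $x$ is an apex. The main example is $H=K_{s_1,\dots,s_{r-1}}$, for which
$$H(t)=K_{s_1,\dots,s_{r-1},t},\qquad S=\prod s_i,\qquad v=\sum s_i,\qquad m=\max s_i .$$
When $H$ is a matching, $H(t)$ is the complete bipartite $r$-graph of [XZG].

Let $z(n,H(t))$ be the largest number of edges in an $r$-partite $r$-graph with parts of size $n$ and no copy of $H(t)$ whose apexes lie in the last part. Logarithms are to base 2.

### Previous results

For complete $H$, Kővári, Sós and Turán [KST] and Erdős [E] proved that $\mathrm{ex}(n,H(t))=O(n^{r-1/S})$. Mubayi [M1] conjectured that this is tight for all $t\ge\max s_i$. Ma, Yuan and Zhang [MYZ] proved tightness for sufficiently large $t$. Xu, Zhang and Ge [XZG] obtained the correct dependence on $t$, namely $\Theta(t^{1/S}n^{r-1/S})$, for complete $H$ and for matchings. Their threshold for $t$ is unspecified.

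The following explicit thresholds for the exponent $r-1/S$ are known.

- Norm graphs give $t>(s-1)!$ for $K_{s,t}$ [KRS, ARS]. Pohoata and Zakharov [PZ] obtained $t>((r-1)(S-1))!$ for complete $H$.
- Bukh [B] obtained $t>9^{s+o(s)}$ for $\mathrm{ex}(n,K_{s,t})$ and $t>3^{s+o(s)}$ for $z(n,K_{s,t})$.
- Chen, Liu, Yang and Ye [CLYY] obtained $t>9^{S+o(S)}$ for $\mathrm{ex}(n,H(t))$ and every $H$. For $z$ and complete $H$ they obtained $t>3^{S+o(S)}$, which Mubayi [M2] had proved with a loss of $n^{o(1)}$ in the number of edges.

As far as we know, the last two items are the best bounds for large $S$. More is known in some small cases. For example, Menezes [Me] recently settled $K_{2,2,2}$.

### New results

In both theorems $C$ is an absolute constant, and $o(1)$ refers to $n\to\infty$ with $H$ and $t$ fixed.

**Theorem 1.** *Put*
$$\beta=\begin{cases}0&\text{if } m=2,\\ S/2&\text{if } m=3,\\ 2S+m/4&\text{if } m\ge4.\end{cases}$$
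*There is a positive integer $D\le 2^{\beta+Cr\sqrt S\log S}$ such that, for every $t>D$,*
$$\mathrm{ex}(n,H(t))\ge\Big(\frac12-o(1)\Big)\Big(\frac{t-1}{D}\Big)^{1/S}\Big(\frac nr\Big)^{r-1/S}.$$

**Theorem 2.** *There is a positive integer $D$ such that, for every $t>D$,*
$$z(n,H(t))\ge\Big(\frac12-o(1)\Big)\Big(\frac{t-1}{D}\Big)^{1/S}n^{r-1/S},$$
*and $D$ satisfies both of the following:*

*(a) $D\le 2^{S+CrS^{2/3}\log S}$;*

*(b) if $v\le S$, then $D\le 2^{C\sqrt{Sv}\,\log(2S/v)}$.*

**Corollary 3.** *Let $H$ be complete and let $t$ exceed the threshold of Theorem 1. Then, for all sufficiently large $n$,*
$$\mathrm{ex}(n,K_{s_1,\dots,s_{r-1},t})=\Theta_r\big(t^{1/S}n^{r-1/S}\big),$$
*with implied constants depending only on $r$. The same holds for $z$ above the threshold of Theorem 2.*

The table compares the thresholds.

| Problem | Previous | New |
|---|---|---|
| ex, any $H(t)$ including $K_{s,t}$, $r$ fixed | $9^{S+o(S)}$ | $2^{9S/4+o(S)}$, where $2^{9/4}<4.76$ |
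| ex, $K_{s,\dots,s,t}$, $r\ge3$ fixed | $9^{S+o(S)}$ | $4^{S+o(S)}$ |
| ex, $K_{3,\dots,3,t}$, $r\to\infty$ | $9^{S+o(S)}$ | $2^{S/2+o(S)}$ |
| ex, $K_{2,\dots,2,t}$, $r\to\infty$ | $9^{S+o(S)}$ | $2^{O(\sqrt S\log^2S)}$ |
| $z$, $K_{s,t}$ | $3^{s+o(s)}$ | $2^{s+o(s)}$ |
| $z$, $K_{s,\dots,s,t}$, $r\ge3$ fixed | $3^{(1+o(1))s^{r-1}}$ | $2^{O(s^{r/2}\log s)}$ |

These improvements are asymptotic in $S$, and Mubayi's conjecture remains open. In Section 7 we show that, for graphs, the base 2 in Theorem 2(a) is the limit of the usual Bézout argument.

### Method

We follow Bukh's scheme [B]. One starts with a variety of dimension larger than $S$ on which small sets of points are independent, and then slices it until all common neighbourhoods are finite. Multilinear interpolation is used as in [CLYY]. The factor $t^{1/S}$ comes from superposing several hypergraphs, as in [BT, XZG].

There are two new ingredients.

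1. The earlier exponential constructions use cubic equations. Lemma 6 shows that equations of lower degree, even linear ones, suffice if their coefficients may depend on a few of the coordinates.
2. Lemma 4 builds independent varieties from quadrics. It counts quadratic dependencies through isotropic subspaces, and requires only that they be confined to a proper subvariety.

## 2. Conventions and standard facts

Except in Section 7, a *variety* is an irreducible locally closed subset of a complex affine space. Its degree is the degree of its projective closure. A *$\mathbb Q$-variety* is a variety defined over $\mathbb Q$. We write $Z(f_1,\dots,f_k)$ for the common zero set of $f_1,\dots,f_k$.

"General" means outside a proper Zariski-closed subset. Rational points are dense in affine space, so general choices, including successive ones, can be made over $\mathbb Q$.

Let $\mathcal A$ be the space of polynomials of degree at most 1 on the ambient space. For a variety $X$ and $w\le\dim X$, put
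$$h_X(w)=\min\{\dim \mathcal A|_W:\ W\subseteq X\text{ a variety},\ \dim W\ge w\}.$$
A set is *$m$-independent* if every collection of at most $m$ distinct points in it is affinely independent.

We use the following standard facts. We also use that first-order conditions, and conditions on fibre dimension, define constructible sets.

**(F1) Dimension counting.** Let $P$ be constructible, $U$ a vector space, and $I\subseteq P\times U$ constructible. Suppose that every fibre of $I$ over $P$ has codimension at least $c$ in $U$. Then the fibre over a general point of $U$ has dimension at most $\dim P-c$. In particular it is empty if $c>\dim P$.

**(F2) Hilbert function.** On a variety of dimension at least $w$, the polynomials of degree at most $\delta$ restrict to a space of dimension at least $\binom{\delta+w}{w}$. Indeed, some $w$ coordinates are algebraically independent on it. In particular $h_X(w)\ge w+1$.

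**(F3) Bézout's inequality** [F, Example 12.3.1]. The intersection of a variety $X$ with hypersurfaces of degrees at most $\delta_1,\dots,\delta_k$ has at most $\deg X\cdot\prod\delta_i$ isolated points.

**(F4) Bertini's theorem** [J, Théorème 6.3]. Let $X$ be a variety of dimension at least 2, and let $\mathcal L\supseteq\mathcal A$ be a finite-dimensional space of polynomials. For general $f\in\mathcal L$, the set $X\cap Z(f)$ is a variety of dimension $\dim X-1$.

**(F5) Reduction modulo $p$** [FJ, LW]. A first-order sentence of the language of rings that holds in $\mathbb C$ holds in $\overline{\mathbb F}_p$ for all large primes $p$. A $\mathbb Q$-variety of dimension $k$ has $(1+o(1))p^k$ points over $\mathbb F_p$ as $p\to\infty$. A constructible set of dimension $k$ defined over $\mathbb Q$ has $O(p^k)$ such points.

Finally, $\nu_\delta$ denotes the Veronese embedding of an affine space by all monomials of degrees $1,\dots,\delta$.

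## 3. Independent varieties of small degree

**Lemma 4.** *For $d\ge m\ge2$ there is an $m$-independent $\mathbb Q$-variety of dimension $d$ and degree at most $2^{2d+m/4+2}$.*

*Proof.* Put $c=d+\lfloor m/4\rfloor+2$ and $N=d+c$. Call a tuple $(y_1,\dots,y_b)$ of distinct points of $\mathbb C^N$ a *circuit* if $b\le m$ and $\nu_2(y_1),\dots,\nu_2(y_b)$ are minimally affinely dependent. Write $\hat y=(1,y)\in\mathbb C^{N+1}$. Let $P_{a,b}$ be the set of circuits of length $b$ for which $\hat y_1,\dots,\hat y_b$ have rank $a$. Since a circuit contains at least two distinct points, $a\ge2$.

A circuit satisfies a relation $\sum_i\gamma_i\hat y_i\hat y_i^{\mathsf T}=0$ with all $\gamma_i\ne0$. The $(N+1)\times b$ matrix $R$ with columns $\sqrt{\gamma_i}\,\hat y_i$ therefore satisfies $RR^{\mathsf T}=0$. So its row space is an $a$-dimensional totally isotropic subspace of $\mathbb C^b$ for the standard symmetric bilinear form. This forces $2a\le b$.

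Such subspaces form the orthogonal Grassmannian, which has dimension $a(b-a)-\binom{a+1}2$. The matrices whose rows lie in a given subspace form a vector space of dimension $a(N+1)$. The circuit can be recovered from any nonzero multiple of $R$. Hence
$$\dim P_{a,b}\le a(N+1)+a(b-a)-\binom{a+1}2-1 .$$

Let $Y\subseteq\mathbb C^N$ be the zero set of $c$ general rational polynomials of degree at most 2. By (F4), $Y$ is a $\mathbb Q$-variety of dimension $d$. A circuit of length $b$ imposes exactly $b-1$ independent linear conditions on each of these polynomials. By (F1), the members of $P_{a,b}$ that lie in $Y$ form a set of dimension at most
$$\Delta(a,b)=a(N+1)+a(b-a)-\binom{a+1}2-1-c(b-1).$$
The coefficient of $b$ is $a-c<0$, and $b\ge 2a$. Therefore
$$\Delta(a,b)\le\Delta(a,2a)=d+(a-1)\Big(d+1+\frac a2-c\Big)<d,$$
where the last step uses $a\ge2$ and $a/2\le m/4<\lfloor m/4\rfloor+1$.

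Thus the points that belong to a circuit contained in $Y$ form a constructible set of dimension less than $d$. This set is defined over $\mathbb Q$. Remove its closure from $Y$ to obtain $Y'$. Then $X=\nu_2(Y')$ is an $m$-independent $\mathbb Q$-variety of dimension $d$.

The intersection of $X$ with $d$ general hyperplanes corresponds to a set of isolated solutions of $c+d=N$ quadratic equations in $\mathbb C^N$. By (F3), $\deg X\le2^N$. ∎

The inequality $2a\le b$ also appears in [B]. Circuits with $b=2a$ are the classical self-associated point sets; see [EP].

The next lemma is the usual secant variety bound.

**Lemma 5.** *If a variety $X$ is $m$-independent and $1\le w\le\dim X$, then $h_X(w)\ge\lfloor m/2\rfloor(w+1)$.*

*Proof.* Let $W\subseteq X$ be a variety of dimension at least $w$, and put $b=\lfloor m/2\rfloor$. Send distinct points $y_1,\dots,y_b\in W$ and nonzero scalars $\gamma_1,\dots,\gamma_b$ to the vector $\sum\gamma_i(1,y_i)$.

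Since $X$ is $2b$-independent, two preimages of the same vector differ by a permutation. So the image has dimension at least $b(w+1)$. It lies in the span of $\{(1,y):y\in W\}$, whose dimension is $\dim\mathcal A|_W$. ∎

## 4. Making excess intersections rare

Let $j\ge1$ and let $X$ be a $\mathbb Q$-variety of dimension $S+2j$. Order the coordinates so that $x_1,\dots,x_{2j}$ are algebraically independent on $X$. Let $\pi:X\to\mathbb C^{2j}$ be the projection to these coordinates.

After replacing $X$ by a nonempty open $\mathbb Q$-subvariety, we may assume that every fibre of $\pi$ has dimension at most $S$. We then call $X$ *prepared*. This replacement preserves $\deg X$ and does not decrease $h_X$. Define
$$\mathcal L=\mathcal A+x_1\mathcal A+\dots+x_{2j}\mathcal A .$$

**Lemma 6.** *If $X$ is prepared, then the set*
$$B=\{f=(f_1,\dots,f_S)\in\mathcal L^S:\ \dim (X\cap Z(f))>2j\}$$
*has codimension greater than $j\,h_X(j)$ in $\mathcal L^S$.*

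*Proof.* Write $h=h_X(j)$, so that $h>j$ by (F2). The set $B$ is constructible and defined over $\mathbb Q$. Its dimension is therefore the maximum, over $f\in B$, of the transcendence degree of the field $\mathbb Q(f)$ generated by the coefficients of $f$. So we fix $f\in B$ and prove that
$$\operatorname{trdeg}\mathbb Q(f)<S\dim\mathcal L-jh.\tag{1}$$
Let $W$ be an irreducible component of $X\cap Z(f)$ with $\dim W\ge2j+1$.

**Case 1: $\dim\pi(W)\ge j$.** Choose a chain
$$W=W_S\subseteq W_{S-1}\subseteq\dots\subseteq W_0=X,$$
where $W_i$ is a component of $X\cap Z(f_1,\dots,f_i)$. Since $\dim W_0-\dim W_S<S$, we have $W_i=W_{i-1}$ for some $i$. Call this variety $W'$. It is defined over the algebraic closure of $\mathbb Q(f_1,\dots,f_{i-1})$, and $f_i$ vanishes on it. Hence
$$\operatorname{trdeg}\mathbb Q(f)\le S\dim\mathcal L-\dim\mathcal L|_{W'}.$$

It suffices to show that $\dim\mathcal L|_{W'}\ge(j+1)h$. Since $W'\supseteq W$, some $j$ of the coordinates $x_1,\dots,x_{2j}$ define a dominant map $W'\to\mathbb C^j$. Choose $j+1$ affinely independent points in its image, and let $G_0,\dots,G_j$ be the fibres over them. Each $G_k$ has dimension at least $\dim W'-j\ge j$, so $\dim\mathcal A|_{G_k}\ge h$.

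For each $k$ there is an affine function $\lambda_k$ of the chosen coordinates that equals 1 on $G_k$ and 0 on the other $j$ fibres. Since $\lambda_k\mathcal A\subseteq\mathcal L$, the restriction of $\mathcal L$ to $G_0\cup\dots\cup G_j$ contains $\bigoplus_k\mathcal A|_{G_k}$. This space has dimension at least $(j+1)h$, which proves (1).

**Case 2: $\dim\pi(W)\le j-1$.** Take $u\in\pi(W)$ and put $X_u=\pi^{-1}(u)$. Then $\dim(W\cap X_u)\ge j+2$. Choose a chain $W_S\subseteq\dots\subseteq W_0$, where $W_i$ is a component of $X_u\cap Z(f_1,\dots,f_i)$ and $\dim W_S\ge j+2$.

Since $\dim W_0\le S$, at most $S-j-2$ of the inclusions are strict. So $W_i=W_{i-1}$ for at least $j+2$ indices $i$. For each such $i$, the polynomial $f_i$ vanishes on $W_{i-1}$. As $\mathcal A\subseteq\mathcal L$, this places $f_i$ in a subspace of $\mathcal L$ of codimension at least $h$. The subspace is defined over the algebraic closure of $\mathbb Q(u,f_1,\dots,f_{i-1})$.

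Adjoining $u,f_1,\dots,f_S$ in turn gives
$$\operatorname{trdeg}\mathbb Q(f)\le 2j+S\dim\mathcal L-(j+2)h .$$
Since $h>j$, this implies (1). ∎

## 5. The construction

Fix $j\ge1$ and put $d=S+2j$. For $1\le w\le2j$, let $\delta_w=j^4$ if $w\le\sqrt j$, and let $\delta_w=255$ otherwise. Then
$$\binom{\delta_w+w}{w}>j^4 .\tag{2}$$
This is clear for $w\le\sqrt j$. For $w>\sqrt j$, the inequality $(1+x)^8\le1+255x$ on $[0,1]$ gives
$$\binom{255+w}{w}=\prod_{i=1}^w\Big(1+\frac{255}i\Big)\ge(w+1)^8>j^4 .$$

Define
$$\Gamma=\binom{S+4j}{2j}\prod_{w=1}^{2j}\delta_w .$$
We have $\prod\delta_w\le j^{4\sqrt j}\,255^{2j}=2^{O(j)}$ and $\binom{S+4j}{2j}\le(e(2+S/j))^{2j}$. Hence
$$\log\Gamma=O\big(j\log(2+S/j)\big),\tag{3}$$
with an absolute implied constant.

Let $X_1,\dots,X_r$ be subsets of affine spaces over a field. An *$i$-placement* of $H$ consists of:

- a partition of $V(H)$ into classes $C_k$, for $k\in[r]\setminus\{i\}$, such that every edge meets every class exactly once;
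- points $y_a\in X_k$ for $a\in C_k$, such that each family $(y_a)_{a\in C_k}$ is affinely independent.

We write $y_e=(y_a)_{a\in e}$ for $e\in E(H)$. In an $r$-partite $r$-graph with parts $X_1,\dots,X_r$, a *common neighbour* of the placement is a vertex of $X_i$ that forms an edge with every $y_e$.

**Proposition 7.** *Suppose that $d\le j^2$ and $v\le j^2$. Let $X_1,\dots,X_r$ be $\mathbb Q$-varieties of dimension $d$ such that*
$$j\,h_{X_i}(j)\ge dv\quad\text{for all }i.\tag{4}$$
*Let $\ell\ge1$ be an integer. Then for every large prime $p$ there is an $r$-partite $r$-graph $G_p$, whose parts are disjoint copies of sets $U_i\subseteq X_i(\mathbb F_p)$, such that:*

*(i) $|U_i|=(1+o(1))p^S$ for each $i$, and $e(G_p)=(\ell+o(1))p^{rS-1}$;*

*(ii) for each $i$, every $i$-placement in $U_1,\dots,U_r$ has at most $\ell^S\,\Gamma\deg X_i$ common neighbours.*

*Proof.* We may assume that each $X_i$ is prepared. Let $\mathcal L_i$ and $B_i$ be as in Section 4. Let $\mathcal F=\mathcal L_1\otimes\dots\otimes\mathcal L_r$, viewed as a space of polynomials in $r$ blocks of variables.

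Given $F=(F_1,\dots,F_\ell)\in\mathcal F^\ell$, an $i$-placement $y$ in $X_1,\dots,X_r$, and a map $\kappa:E(H)\to[\ell]$, put
$$T(y,\kappa)=\{x\in X_i:\ F_{\kappa(e)}(y_e,x)=0\text{ for all }e\in E(H)\}.$$
Here each argument is inserted in its own block. The $i$-placements form a finite union of varieties of dimension at most $dv$.

**Step 1: for general $F$, every $T(y,\kappa)$ has dimension at most $2j$.**

Fix $i$, $y$ and $\kappa$. We claim that the linear map
$$\mathcal F^\ell\to\mathcal L_i^{E(H)},\qquad F\mapsto\big(F_{\kappa(e)}(y_e,\cdot)\big)_{e\in E(H)}$$
is surjective. For $a\in C_k$, affine independence gives an affine function $\lambda_a$ of the $k$th block that is 1 at $y_a$ and 0 at the other points of that class. Any tuple $(f_e)$ is then the image of
$$F_1=\dots=F_\ell=\sum_{e\in E(H)} f_e\prod_{a\in e}\lambda_a .$$

By Lemma 6 and (4), the preimage of $B_i$ under this map has codimension greater than $dv$. There are finitely many choices of $i$ and $\kappa$, so (F1) completes the step.

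**Step 2: slicing.**

Fix $F$ as in Step 1. For each $i$ we choose polynomials $g_{i,2j},\dots,g_{i,1}$ in the $i$th block, in this order, with $\deg g_{i,w}\le\delta_w$.

Suppose that, for all $i$-placements $y$ and all $\kappa$, the set
$$T(y,\kappa)\cap Z(g_{i,2j},\dots,g_{i,w+1})$$
has dimension at most $w$. For fixed $y$ and $\kappa$, consider the polynomials $g_{i,w}$ that vanish on a $w$-dimensional component of this set. By (F2) and (2), they form a finite union of subspaces of codimension greater than $j^4\ge dv$. By (F1), a general $g_{i,w}$ lowers the dimension bound to $w-1$ for all $y$ and $\kappa$ at once.

Write $g_i=(g_{i,w})_w$ and $g=(g_i)_i$. After the last choice,
$$T(y,\kappa)\cap Z(g_i)\text{ is finite for all }i,\text{ all }i\text{-placements }y\text{ and all }\kappa.\tag{5}$$
The set of pairs $(F,g)$ satisfying (5) is constructible. It is dense, because successive general choices land in it. So it contains a nonempty open set $\Omega$.

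**Step 3: irreducibility.**

Choose the $g_{i,w}$ successively, general and rational. Then the fibre of $\Omega$ over $g$ is nonempty. By (F4), each $Y_i=X_i\cap Z(g_i)$ is a $\mathbb Q$-variety of dimension $S$.

Next choose $F_1,\dots,F_\ell$ successively, general and rational, with $(F,g)\in\Omega$. The space $\mathcal F$ contains all affine functions on the product of the ambient spaces. By (F4), each
$$\mathcal E_k=(Y_1\times\dots\times Y_r)\cap Z(F_k)$$
is a $\mathbb Q$-variety of dimension $rS-1$. A general $F_k$ does not vanish identically on any of $\mathcal E_1,\dots,\mathcal E_{k-1}$. So the pairwise intersections of the $\mathcal E_k$ have dimension at most $rS-2$.

**Step 4: each set in (5) has at most $\Gamma\deg X_i$ points.**

Let $\overline X_i\subseteq\mathbb P^M$ be the projective closure of $X_i$. Embed $\overline X_i\times\mathbb P^{2j}$ by the Segre coordinates $z_{ab}=x_au_b$, for $0\le a\le M$ and $0\le b\le2j$. The image $\Sigma$ has degree $\binom{d+2j}{2j}\deg X_i$.

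In the chart $z_{00}=1$, the linear equations $z_{0b}=z_{b0}$, for $1\le b\le2j$, cut out of $\Sigma$ a copy of the affine closure of $X_i$. The variety $X_i$ is open in this copy. On it, every element of $\mathcal L_i$ is an affine function of $z$.

So each point of the finite set in (5) is an isolated point of the intersection of this chart of $\Sigma$ with some hyperplanes and with hypersurfaces of degrees at most $\delta_1,\dots,\delta_{2j}$. Now apply (F3).

**Step 5: reduction modulo $p$.**

Clear denominators. The conclusion of Step 4, for all placements, is a first-order sentence. By (F5) it holds over $\overline{\mathbb F}_p$ for all large $p$.

Let $U_i=Y_i(\mathbb F_p)$, and let $G_p$ have edge set $\bigcup_k\mathcal E_k(\mathbb F_p)$. Then (i) follows from Step 3 and (F5). Every common neighbour of an $i$-placement $y$ lies in $T(y,\kappa)\cap Z(g_i)$ for one of the $\ell^S$ maps $\kappa$. This gives (ii). ∎

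## 6. Proofs of the main results

### Proof of Theorem 1

Let $j=\lceil8r\sqrt S\rceil$ and $d=S+2j$. Then $d\le j^2$ and $v\le rS\le j^2$. We choose a $d$-dimensional $\mathbb Q$-variety $X$ such that $X(\mathbb F_p)$ is $m$-independent for all large primes $p\equiv3\pmod4$.

- **If $m=2$,** take $X=\mathbb C^d$, which has degree 1.

- **If $m=3$,** take the classical product of elliptic paraboloids. That is, let $X$ be the graph of the map
$$Q(x_1,\dots,x_d)=(x_1^2+x_2^2,\ x_3^2+x_4^2,\ \dots),$$
with last entry $x_d^2$ if $d$ is odd. Then $\deg X\le2^{\lceil d/2\rceil}$. The equations of $X$ are quadratic, so a line through three points of $X(\mathbb F_p)$ satisfies them identically. Its direction $(\xi,\eta)$ then has $Q(\xi)=0$. Since $-1$ is not a square modulo $p$, this gives $\xi=0$. Since $X$ is a graph, $\eta=0$ as well, a contradiction.

- **If $m\ge4$,** take $X$ from Lemma 4. Its $m$-independence passes to $\mathbb F_p$ by (F5).

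In all three cases $\deg X\le2^{\beta+4j+2}$. By (F2) for $m\le3$, and by Lemma 5 for $m\ge4$,
$$h_X(j)\ge\lfloor m/2\rfloor(j+1)\ge mj/3 .$$
Our choice of $j$ gives $j^2/4\ge3rS$ and $3j^2/4\ge6rj$, so $j^2\ge3rd$. Hence $j\,h_X(j)\ge rmd\ge dv$, which is (4).

Put $D=\Gamma\deg X$. By (3), $\log D\le\beta+O(r\sqrt S\log S)$. Given $t>D$, let
$$\ell=\Big\lfloor\Big(\frac{t-1}D\Big)^{1/S}\Big\rfloor\ge\frac12\Big(\frac{t-1}D\Big)^{1/S}.\tag{6}$$
Apply Proposition 7 with $X_1=\dots=X_r=X$.

Suppose that $G_p$ contains a copy of $H(t)$. One edge of $H$ occupies $r-1$ of the parts, so all the apexes lie in the remaining part $U_i$. Every edge of $H$ therefore meets each of the other parts exactly once. This partitions $V(H)$ into classes of size at most $m$, and each class is affinely independent. So the copy of $H$ is an $i$-placement. By (ii), $t\le\ell^SD\le t-1$, a contradiction.

By the prime number theorem for arithmetic progressions, we can choose $p\equiv3\pmod4$ with $p^S=(1-o(1))n/r$ and $|U_i|\le n/r$ for all $i$. Adding isolated vertices gives an $H(t)$-free $r$-graph on $n$ vertices with $(\ell-o(1))(n/r)^{r-1/S}$ edges. ∎

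### Proof of Theorem 2

With $j$ chosen below and $d=S+2j$, take $X_1=\dots=X_{r-1}=\nu_S(\mathbb C^d)$. By interpolation with products of affine functions, the image of $\nu_S$ is $S$-independent over every field. By (F2), $h_{X_k}(j)\ge\binom{j+2}2$ for $k<r$. The degrees of these varieties will not enter the bound.

**(a)** Take $j=\lceil4rS^{2/3}\rceil$ and $X_r=\nu_2(\mathbb C^d)$, which has degree $2^{S+2j}$. By (F2), for all $i$,
$$j\,h_{X_i}(j)\ge j^3/2\ge rS^2+2jrS\ge dv .$$
By (3), $D=\Gamma\deg X_r$ satisfies $\log D\le S+O(rS^{2/3}\log S)$.

**(b)** Suppose that $v\le S$. Take $j=\lceil3\sqrt{Sv}\rceil$ and $X_r=\mathbb C^d$. Since $j\ge3v$, for all $i$,
$$j\,h_{X_i}(j)\ge j^2\ge Sv+2jv=dv .$$
By (3), $D=\Gamma$ satisfies $\log D=O(\sqrt{Sv}\log(2S/v))$.

In both cases $j^2\ge9S$ and $j\ge3$, so $d\le j^2$. Also $v\le j^2$. If both cases apply, use the one with the smaller $D$.

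Apply Proposition 7 with $\ell$ as in (6). A copy of $H(t)$ with apexes in $U_r$ would give an $r$-placement with $t>\ell^SD$ common neighbours, contradicting (ii). Choosing $p$ with $p^S=(1-o(1))n$ and all $|U_i|\le n$ completes the proof. ∎

### Proof of Corollary 3

In both theorems $D^{1/S}$ is bounded in terms of $r$. This gives the lower bounds.

For the upper bound we repeat the standard count of [KST, E], keeping track of the constant. Let $G$ be a $K_{s_1,\dots,s_{r-1},t}$-free $r$-graph on $n$ vertices, and put $\rho=r!\,e(G)/n^r$. We may assume that $\rho\ge n^{-1/S}$.

For $0\le i\le r-1$, let $v_i$ be the number of vertices of the $r$-graph $K_{s_1,\dots,s_i,1,\dots,1}$, and let $N_i$ count its labelled copies in $G$. We claim that
$$N_i\ge(1-o(1))\,n^{v_i}\rho^{s_1\cdots s_i}.$$
This holds for $i=0$, and the step from $i-1$ to $i$ is trivial if $s_i=1$. If $s_i\ge2$, group the copies counted by $N_{i-1}$ according to their vertices outside class $i$. Over all $n^{v_{i-1}-1}$ possible groups, the average size is at least $(1-o(1))n\rho^{s_1\cdots s_{i-1}}$. This tends to infinity, because $s_1\cdots s_{i-1}\le S/2$. Counting ordered $s_i$-tuples of distinct copies within each group and using convexity gives the claim for $i$.

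On the other hand, $N_{r-1}\le(t-1)n^{v_{r-1}-1}$. Hence
$$e(G)\le(1+o(1))\frac{(t-1)^{1/S}}{r!}\,n^{r-1/S}.$$
For $z$, use the same argument with $\rho=e(G)/n^r$, counting only copies that respect the order of the parts. ∎

## 7. The base 2 is the limit of the Bézout argument

Consider a graph construction of the following kind. One side consists of the $\mathbb F_q$-points of a smooth $s$-dimensional variety $Y$. The neighbourhoods of the vertices on the other side are hyperplane sections of $Y$ in some embedding. Common neighbourhoods of $s$ vertices are shown to be finite over $\overline{\mathbb F}_q$ and are then bounded by $\deg Y$.

If such a graph has $O(q^s)$ vertices and $\Omega(q^{2s-1})$ edges, then some point of $Y$ lies on $\Omega(q^{s-1})$ of the hyperplanes. For large $q$ the following proposition then applies.

**Proposition 8.** *Let $s\ge2$. Let $Y$ be a geometrically irreducible, locally closed, $s$-dimensional subvariety of an affine space over $\mathbb F_q$, and let $y\in Y(\mathbb F_q)$ be a smooth point. Suppose that there is a family of more than $(s-1)\frac{q^{s-1}-1}{q-1}$ affine functions over $\mathbb F_q$ that vanish at $y$, any $s$ of which have finitely many common zeros in $Y(\overline{\mathbb F}_q)$. Then $\deg Y\ge2^{s-2}$.*

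*Proof.* The cotangent space of $Y$ at $y$ is $\mathbb F_q^s$. It is covered by the $\frac{q^{s-1}-1}{q-1}$ two-dimensional subspaces that contain a fixed nonzero vector. So some $s$ functions in the family have their differentials at $y$ in one two-dimensional subspace.

After an invertible linear change of these functions, $s-2$ of them vanish to order at least 2 at $y$. The point $y$ is an isolated common zero, so its intersection multiplicity is at least $2^{s-2}$ [F, Corollary 12.4]. This multiplicity is at most $\deg Y$ by the refined Bézout theorem [F, Theorem 12.3]. ∎

So for $r=2$, Theorem 2(a) attains the best base available to this argument. This limits only the method, not the true threshold. For $\mathrm{ex}(n,K_{s,t})$, we do not know whether the base $2^{9/4}$ can be lowered to 2.
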